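\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\sH}{\mathsf H}
\newcommand{\tH}{\widetilde{\mathsf H}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
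\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\im}{Im}

\title{Families of abelian varieties over moduli spaces of normal covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group and let $g$ be large in terms of $G$. We classify, up to isogeny, the holomorphic maps from the moduli space of unbranched $G$-covers of genus-$g$ curves to $\A_h$, for $h$ up to a bound that is exponential in $g$. Apart from an isotrivial factor, they all come from the Jacobian of the covering curve. For cyclic $G$ of any order, the range is $g\ge6$ and $h<3\cdot2^{g-4}$.

For covers of odd prime degree $p$ we list the maps exactly when $h<2g$. All nonconstant maps are products of the period map with a constant if and only if $h<g+\min\{g,(p-1)/2\}$. This extends a theorem of Zhong for $p=3$ and $h\le g$. It also shows that Zhong's conjecture for $g<h<2g-2$ is false as stated, but true up to isogeny on a finite cover.

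Finally, on an arbitrary finite cover of $\M_g$, a holomorphic map to $\A_h$ whose image is not relatively compact has $h\ge g-1$. This bound is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\M_g$ for the moduli space of smooth genus-$g$ curves and $\A_h$ for that of principally polarized abelian varieties of dimension $h$. All maps are maps of complex orbifolds. Farb \cite{Farb} showed that for $g\ge3$ and $h\le g$, the only nonconstant holomorphic map $\M_g\to\A_h$ is the period map $C\mapsto\Jac(C)$. Morris \cite{Morris} recently extended the classification to $h\le2g-1$. He also records a question of McMullen: does every holomorphic map $\M_g\to\A_h$ come from a covering construction?

Two finite covers of $\M_g$ have been treated. Let $R_g^{(n)}$ be the moduli space of unbranched $\ZZ/n\ZZ$-covers. Serv\'an \cite{Servan} characterized the Prym map on $R_g^{(2)}$ for $g\ge4$ and $h\le g-1$. Zhong \cite[Theorem A]{Zhong} characterized the period map on $R_g^{(3)}$ for $g\ge6$ and $h\le g$. Zhong also conjectured that for $g<h<2g-2$, each nonconstant map on $R_g^{(3)}$ is the product of the period map with a constant. In all these results $h$ is at most linear in $g$.

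In this paper we allow any deck group and an exponential range of $h$. Let $S=S_g$ be a closed surface, let $\phi\colon\pi_1(S)\to G$ be a surjection onto a finite group, and let $\wt S\to S$ be the associated cover. Let $\Mod(\wt S,G)$ be the centralizer of $G$ in $\Mod(\wt S)$. The orbifold
\[R_g^\phi=\Teich(S)/\Mod(\wt S,G)\]
parametrizes the $G$-covers $\wt C\to C$ of this topological type. Put
\[\nu=\begin{cases}m+1&\text{if $G$ is abelian with minimal number of generators $m$,}\\ |G|&\text{otherwise.}\end{cases}\]
Our assumption on the genus is
\begin{equation}\label{eq:genus}
g\ge\max\{5,\,2\nu+2\}\ \text{ if $G$ is abelian},\qquad g\ge6\nu\ \text{ otherwise.}
\end{equation}
Call a simple closed curve \emph{good} if it is nonseparating in a one-holed torus over which the cover is trivial.

\begin{maintheorem}\label{thm:A}
Assume \eqref{eq:genus}, and let $h<3\cdot2^{g-\nu-2}$. Let $F\colon R_g^\phi\to\A_h$ be holomorphic, and let $A$ be the corresponding family of abelian varieties. Then there is an isomorphism of variations of Hodge structure
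\[H_1(A;\QQ)\cong\bigl(U\otimes_{\QQ[G]}H_1(\wt C;\QQ)\bigr)\oplus B,\]
where $U$ is a local system of right $\QQ[G]$-modules of Hodge type $(0,0)$, and both $U$ and $B$ have finite monodromy. Thus, on a finite cover, $A$ is isogenous to the product of a constant abelian variety and an abelian subscheme of a power of $\Jac(\wt C)$.

The same conclusion holds for every $h$ if the Dehn twist about a good curve has unipotent monodromy.
\end{maintheorem}

\begin{remark}
For $R_g^{(n)}$ with any $n\ge2$, the hypotheses read $g\ge6$ and $h<3\cdot2^{g-4}$. For every $G$ the conclusion fails for some $h<g\cdot36^g$ (Example~\ref{ex:exotic}), so the optimal bound is exponential in $g$. A map from the second orbifold structure considered in \cite{Servan,Zhong}, in which deck transformations are discarded, pulls back to $R_g^\phi$. Our results therefore apply to both structures.
\end{remark}

For covers of odd prime degree we determine the maps themselves. A $\ZZ/p\ZZ$-cover of $C$ is pulled back from an isogeny $\Jac'(C)\to\Jac(C)$ of degree $p$. Give $\Jac'(C)$ the induced polarization, which has type $(1,\dots,1,p)$. A family is \emph{isotrivial} if it becomes constant on a finite cover.

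\begin{maintheorem}\label{thm:B}
Let $p$ be an odd prime and $g\ge6$. If $h<2g$, then every nonconstant holomorphic map $R_g^{(p)}\to\A_h$ is given by one of the following families:
\begin{enumerate}
\item $\Jac(C)\times A_0$, where $A_0$ is isotrivial and principally polarized;
\item $(\Jac'(C)\times A_0)/\Delta$, where $A_0$ is isotrivial with a polarization of type $(1,\dots,1,p)$, and $\Delta$ is the graph of an anti-isometry between the kernels of the two polarizations.
\end{enumerate}
Moreover, all nonconstant holomorphic maps $R_g^{(p)}\to\A_h$ are products of the period map with a constant if and only if
\[h<g+\min\{g,\,(p-1)/2\}.\]
\end{maintheorem}

\begin{remark}
In particular, Zhong's theorem holds for every odd prime. For $p=3$, Zhong's conjecture fails for each $h$ in its range, even on the level of points (Example~\ref{ex:glue}), but it holds up to isogeny on a finite cover. Theorem~\ref{thm:B} also covers $h=2g-2$. The Prym varieties of triple covers do not appear there: their natural polarization is not principal, and no isogenous family over $R_g^{(3)}$ is principally polarized.
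\end{remark}

For trivial $G$, we obtain a positive answer to McMullen's question in an exponential range. De Pool--Souto \cite{DS} have essentially the same range for maps between moduli spaces of curves.

\begin{maincorollary}\label{cor:C}
Let $g\ge5$ and $h<3\cdot2^{g-3}$. Every holomorphic map $\M_g\to\A_h$ has the form $C\mapsto(L\otimes\Jac(C))\times A_0$, where $L$ is a positive definite unimodular lattice, possibly zero, and $A_0$ is constant.
\end{maincorollary}

One would like such a classification on every finite cover of $\M_g$. We do not prove this. For instance, \eqref{eq:genus} excludes full level structures. For arbitrary covers we prove the following bound, which is attained by the Prym varieties of double covers.

\begin{maintheorem}\label{thm:D}
Let $g\ge3$, and let $\Lambda\subset\Mod(S_g)$ be any subgroup of finite index. If the image of a holomorphic map $\Teich(S_g)/\Lambda\to\A_h$ is not relatively compact, then $h\ge g-1$.
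\end{maintheorem}

The proofs in \cite{Farb,Servan,Zhong} begin with a classification of all low-dimensional representations of the orbifold fundamental group. Like Morris, we instead use from the start the restrictions that Hodge theory places on Dehn twists. We first show that good twists are unipotent, by a count of joint eigenspaces that builds on Korkmaz \cite{Korkmaz}. For arbitrary representations of the mapping class group, unipotence is known up to dimension $4g-3$ by Kaufmann--Salter--Zhang--Zhong \cite{KSZZ}, and up to $g(g-1)$ by Brevidelli \cite{Brevidelli}.

We then recover $H_1(\wt S;\QQ)$ inside the monodromy representation by sliding a handle around the surface. For trivial $G$, this step also follows from Brevidelli's description of the representations with $(T_a-1)(T_b-1)=0$ for disjoint nonseparating $a,b$ \cite[Theorem B]{Brevidelli}. Handles over which a cover is trivial were used to prove arithmeticity of $H_1(\wt S)$ by Grunewald--Larsen--Lubotzky--Malestein \cite{GLLM} and Looijenga \cite{Looijenga}. The passage from monodromy to Hodge structures follows the approach of Hain described in \cite{Farb}.

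\medskip
\noindent\textbf{Outline.}
In Section~\ref{sec:2}, we study the subgroup generated by twists about good curves. In Section~\ref{sec:3}, we determine how this subgroup acts in a family of abelian varieties. In Section~\ref{sec:4}, we deduce the results stated above.

\section{Symmetric mapping class groups}\label{sec:2}

We assume \eqref{eq:genus} until Section~\ref{sec:any}. Surfaces are compact, connected and oriented. We use \cite{Primer} for standard facts about mapping class groups.

Let $\Sigma$ be $S$ with an open disk removed, with a base point on $\partial\Sigma$. Let $\Gamma\subset\Mod(\Sigma)$ be the stabilizer of $\phi\colon\pi_1(\Sigma)\to G$. Each element of $\Gamma$ has a unique lift to $\wt\Sigma$ that is the identity on the boundary, and this lift commutes with $G$. By Birman--Hilden \cite{BH}, we obtain a surjection $\Gamma\to\Mod(\wt S,G)$.

\subsection{Split handles}
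In this subsection, $X$ is any surface with nonempty boundary, equipped with a principal $G$-cover $\wt X$.

\begin{definition}
A subsurface of $X$ is \emph{split} if the cover is trivial over it. A \emph{handle} is a one-holed torus. Let $E(X)$ be the group generated by the twists about good curves of $X$. Put $E=E(\Sigma)$, which is a normal subgroup of $\Gamma$.
\end{definition}

We will use the following observations.
\begin{enumerate}
\item[(a)] Two disjoint split subsurfaces joined by a band form a split subsurface.
\item[(b)] If a split subsurface $Y$ is a handle or has genus at least $2$, then $\Mod(Y)$ is generated by nonseparating twists, so it maps into $E(X)$.
\item[(c)] Let $H$ be a split handle, and let $X/H$ be obtained by replacing $H$ with a disk. The monodromy factors through $\pi_1(X/H)$. Hence if $\wt X$ is connected, so is its part over $X\setminus H$.
\item[(d)] Suppose that $\wt X$ is connected and that two components of $\partial X$ have trivial monodromy. Then any lift of the first is joined to any lift of the second by a lift of an embedded arc. Indeed, dragging one component around a loop multiplies the monodromy of an arc by that of the loop.
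\end{enumerate}

The pigeonhole argument in the next lemma is due to Dunfield--Thurston \cite{DT}.

\begin{lemma}\label{lem:exist}
If $X$ has genus at least $\nu$, then it contains a split handle.
\end{lemma}
\begin{proof}
We may assume that $X$ has genus $\nu$ and one boundary component. If $G$ is abelian, lift the monodromy to a map $H_1(X;\ZZ)\to\ZZ^{\nu-1}$. This map is given by intersection with $\nu-1$ homology classes. Every class is carried by a handle, so by induction these classes are carried by $\nu-1$ disjoint handles. A handle in their complement is split.

Now let $\nu=|G|$. Choose a maximal system $a_1,\dots,a_m$ of disjoint curves with trivial monodromy and connected complement, and extend it to a cut system $a_1,\dots,a_\nu$. There are based loops $b_1,\dots,b_\nu$ such that each product $b_ib_{i+1}\cdots b_j$ is freely homotopic to a simple curve that meets $a_i,\dots,a_j$ once each and misses the other $a_l$. Two of the $\nu+1$ products $1,b_1,b_1b_2,\dots$ have the same monodromy, so some $d=b_i\cdots b_j$ has trivial monodromy. If $i>m$, then $d$ could be added to the system. Hence $i\le m$, and a neighborhood of $a_i\cup d$ is a split handle.
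\end{proof}

The next proof uses Putman's method \cite{Putman}.

\begin{lemma}\label{lem:connected}
If $X$ has genus at least $2\nu+1$, then any two split handles are joined by a sequence of split handles in which consecutive terms are disjoint. Consequently, $E(X)$ acts transitively on split handles and on good curves.
\end{lemma}
\begin{proof}
Call a genus-$\nu$ subsurface with one boundary component a \emph{block}. There are a block $Z$ and a subsurface $Z^+\supset Z$, of genus $\nu+1$ with one boundary component, such that each standard twist generator $t$ of $\Mod(X)$ is supported in $Z^+$ or in $X\setminus Z$. Then $Z$ and $t^{\pm1}(Z)$ are both disjoint from a block in $X\setminus Z^+$. Since $\Mod(X)$ is transitive on blocks, any two blocks are joined by a sequence of consecutively disjoint blocks.

Given two split handles, choose a block disjoint from each, join these blocks, and apply Lemma~\ref{lem:exist} to every block in the sequence. This proves the first claim. Two disjoint split handles lie in a split surface of genus $2$, so the second claim follows from (b).
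\end{proof}

\begin{lemma}\label{lem:kernel}
Let $a\subset X$ be good. Then $K=\ker(\pi_1(X)\to G)$ is normally generated by $a$ and the good curves that meet $a$ once. In particular, for an interior base point, $K$ is generated by simple based loops that are good curves.
\end{lemma}
\begin{proof}
Let $H\supset a$ be a split handle, and let $b\subset H$ meet $a$ once. Then $\pi_1(X/H)$ is the quotient of $\pi_1(X)$ by the normal closure of $a$ and $b$. View $X$ as $X/H$ with a tube attached whose meridian is $a$. Given $\gamma\in\ker(\pi_1(X/H)\to G)$, drag one foot of the tube around $\gamma$. This takes $b$ to a simple curve that meets $a$ once and whose class in $\pi_1(X/H)$ is conjugate to $\gamma^{\pm1}$. That curve has trivial monodromy, so it is good. This proves the first claim. The second follows because every conjugate of a simple loop is its image under an isotopy of $X$.
\end{proof}

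\begin{lemma}\label{lem:cyclic}
Suppose that $\wt X$ is connected and that $H,H'\subset X$ are disjoint split handles. Let $\wt a$ be an oriented lift of a nonseparating curve $a\subset H$.
\begin{enumerate}
\item For each $x\in G$ there is $f\in E(X)$ with $f(a)=a$ and $f(\wt a)=x\wt a$.
\item The class of $\wt a$ generates $H_1(\wt X;\QQ)$ as an $E(X)$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an oriented nonseparating curve $a'\subset H'$. An arc $\delta$ from $H$ to $H'$ determines a split surface of genus $2$, which supports a mapping class $f_\delta$ taking $a$ to $a'$. Its lift takes each lift of $a$ to the lift of $a'$ on the same sheet. By (c) and (d), we can choose arcs $\delta,\delta'$ with $f_{\delta'}(\wt a)=f_\delta(x\wt a)$. This proves (1).

If a good curve $d$ meets $a$ once, then $T_d-1$ takes the lifts of $a$ to the lifts of $d$, up to sign. Since $H_1(\wt X;\ZZ)$ is the abelianization of $K$, part (2) follows from (1) and Lemma~\ref{lem:kernel}.
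\end{proof}

\begin{lemma}\label{lem:push}
Suppose that $X$ contains a split handle, and let $D\subset X$ be a disk. Suppose that the interior of $X\setminus D$ is embedded in $\Sigma$ compatibly with the covers, and that $T_{\partial D}\in E$. Then every push of $D$ along a loop with trivial monodromy lies in $E$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:kernel}, we may assume that the loop is simple and nonseparating in a split handle $Z\supset D$. Up to a power of $T_{\partial D}$, the push is then $T_dT_{d'}^{-1}$, where $d,d'$ are nonseparating in the split surface $Z\setminus D$. Both curves are good.
\end{proof}

\subsection{The quotient $\Gamma/E$}
Put $\sH=H_1(S;\ZZ)$, with intersection form $\omega$.

\begin{proposition}\label{prop:abelian}
If $G$ is abelian, then $\Gamma/E$ is finite. If $G=\ZZ/p\ZZ$ with $p$ prime, then $\Gamma/E$ is a $p$-group.
\end{proposition}
\begin{proof}
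Let $n$ be the exponent of $G$, and let $t_v(z)=z+\omega(v,z)v$ for $v\in\sH$. If $u,u'\in\ker\phi\subset\sH$ and $\omega(u,u')=1$, then $u,u'$ are carried by a split handle, so $t_u$ lies in the image $\overline E$ of $E$ in $\Sp(\sH)$.

Let $v$ be primitive. By Lemma~\ref{lem:exist}, the complement of a handle carrying $v$ contains two disjoint split handles. Let $x,y$ be primitive classes carried by them, and put $w=nv$. In the identity
\[t_w\,t_x\,t_y\,t_{w+x+y}=t_{w+x}\,t_{w+y}\,t_{x+y},\]
all factors other than $t_w$ lie in $\overline E$. Hence $t_v^{n^2}=t_w\in\overline E$. By Mennicke \cite{Mennicke}, these elements generate the principal congruence subgroup of level $n^2$. Thus $\Gamma/E\mathcal I$ is finite, where $\mathcal I\subset\Gamma$ is the Torelli group.

If $G=\ZZ/p\ZZ$, then the image of $\Gamma$ in $\Sp_{2g}(\ZZ/p^2\ZZ)$ is an extension of $\Sp_{2g-2}(\FF_p)$ by a $p$-group. There is a split subsurface of genus $g-1$, so $E$ surjects onto $\Sp_{2g-2}(\FF_p)$. Hence $\Gamma/E\mathcal I$ is a $p$-group.

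It remains to show that $E\mathcal I/E$ is finite of exponent dividing $n^2$. By Johnson \cite{Johnson1,Johnson2}, the quotient of $\mathcal I$ by the twists about curves bounding subsurfaces of genus $1$ or $2$ is $\wedge^3\sH$. Such a curve has trivial monodromy, and its other side has genus at least $\nu+1$. It therefore lies in a split subsurface of genus $2$, so its twist lies in $E$. Thus $E\mathcal I/E$ is a quotient of $\wedge^3\sH$ on which $\overline E$ acts trivially. Each monomial in a symplectic basis can be written as $\pm x\wedge y\wedge z$, where the basis vector $x^*$ dual to $x$ is neither $y$ nor $z$. Then
\[(t_x^{n^2}-1)(x^*\wedge y\wedge z)=\pm n^2\,x\wedge y\wedge z,\]
so the quotient is killed by $n^2$.
\end{proof}

\begin{proposition}\label{prop:nonabelian}
If $G$ is nonabelian, then $\Gamma/E$ is virtually abelian.
\end{proposition}
\begin{proof}
For a subsurface $X\subset\Sigma$ with one boundary component, let $\Gamma(X)=\Gamma\cap\Mod(X)$, and let $Q(X)$ be its image in $\Gamma/E$.

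\smallskip
\noindent\textbf{Step 1: Lowering the genus.}
Suppose that $X$ has genus at least $2\nu+1$. Choose a split handle $H\subset X$ and an arc from $H$ to $\partial X$, and let $X^-$ be the complement of a neighborhood of $H$, the arc and $\partial X$. By Lemma~\ref{lem:connected}, every element of $\Gamma(X)$ agrees modulo $E$ with one supported in $X\setminus H$. The Birman exact sequence gives
\[\Mod(X\setminus H)=\Pi\rtimes\Mod(X^-),\]
where $\Pi$ consists of the pushes of $H$. We have $\Pi\subset\Gamma$ by (c), and $\Pi$ has finite image in $\Gamma/E$ by Lemma~\ref{lem:push}. Hence $Q(X^-)$ has finite index in $Q(X)$.

Iterate this, starting from $\Sigma$. Let $\Sigma_0$ and $X_0$ be the resulting subsurfaces of genus $6\nu$ and $2\nu$. It suffices to show that $Q(X_0)$ is abelian.

\smallskip
\noindent\textbf{Step 2: Two disjoint copies of $X_0$.}
The surface $\Sigma_0\setminus X_0$ contains $m=4\nu$ disjoint split handles $H_i$. Replacing them with disks $D_i$ gives a surface $X^+$, which is $X_0$ with a collar attached.

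Take a cell decomposition of the closed surface of genus $2\nu$ with one vertex, $m$ edges and one face. Its $1$-skeleton and the dual graph give two spines of $X^+$ that cross at exactly $m$ points. After an isotopy, they meet each $D_i$ in two crossing diameters. In the handle $H_i$, the endpoints of these diameters can be joined by two \emph{disjoint} nonseparating arcs $\alpha_{1,i},\alpha_{2,i}$. This turns the spines into disjoint graphs in $\Sigma_0$. Let $X_1,X_2$ be disjoint regular neighborhoods of these graphs.

\smallskip
\noindent\textbf{Step 3: Moving mapping classes to the copies.}
Fix $j\in\{1,2\}$. Let $e_i\subset H_i$ be the nonseparating curve disjoint from $\alpha_{j,i}$. Surgery on all the $e_i$ turns $\Sigma_0$ into $X^+$ with $2m$ marked disks. In $X^+$, both $X_0$ and $X_j$ are complements of collars, and both miss the marked disks. Hence there is a framed pure braid $\beta_j$ of the marked disks with $\beta_j(X_0)=X_j$. Regluing the tubes, we regard $\beta_j$ as an element of $\Mod(\Sigma)$.

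Let $f\in\Gamma(X_0)$. If a strand of $\beta_j$ traces the loop $\gamma$, then the corresponding strand of the braid $\beta_jf\beta_j^{-1}f^{-1}$ traces $\gamma\cdot f(\gamma)^{-1}$, which has trivial monodromy. By the Birman exact sequence and induction on the number of strands, this braid is a product of pushes of single disks along loops with trivial monodromy. It lies in $E$ by Lemma~\ref{lem:push}.

Thus $f$ agrees modulo $E$ with $\beta_jf\beta_j^{-1}$, which is supported in $X_j$. Since $X_1$ and $X_2$ are disjoint, any two elements of $Q(X_0)$ commute.
\end{proof}

\section{Symplectic representations of symmetric mapping class groups}\label{sec:3}

\subsection{Preliminaries}\label{sec:hodge}
A holomorphic map $F\colon R_g^\phi\to\A_h$ consists of a homomorphism $\rho\colon\Mod(\wt S,G)\to\Sp_{2h}(\ZZ)$ and a $\rho$-equivariant holomorphic map from $\Teich(S)$ to the Siegel upper half space. Equivalently, it is a variation of Hodge structure $V_\ZZ=H_1(A;\ZZ)$ of type $\{(-1,0),(0,-1)\}$ with a unimodular polarization $\omega$. We regard $V=V_\ZZ\otimes\QQ$ as a $\Gamma$-module.

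The orbifold $R_g^\phi$ is finitely covered by a smooth quasiprojective variety. Its local monodromies along the Deligne--Mumford boundary are products of powers of disjoint Dehn twists. We can therefore use the following results.
\begin{enumerate}
\item[(H1)] The monodromy representation of a polarizable integral variation of Hodge structure is semisimple, and so is the identity component of its Zariski closure \cite[\S4.2]{Deligne2}, \cite[\S7]{Schmid}. In particular, a subrepresentation with virtually abelian image has finite image.
\item[(H2)] The invariants of a finite-index subgroup form a constant sub-Hodge structure \cite[Theorem 7.22]{Schmid}.
\item[(H3)] For every curve $a$, some power $T_a^m$ acts unipotently on $V$. Put $N_a=\frac1m\log\rho(T_a^m)$. Then $N_aN_b=0$ if $a$ and $b$ are disjoint or equal. The symmetric forms $\omega(v,N_aw)$ are semidefinite, all with the same sign \cite[Theorems 6.1 and 6.16]{Schmid}.
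\end{enumerate}
The product formula in (H3) follows from the relation $N^2=0$ for one-parameter degenerations, applied to the commuting operators $N_a,N_b$ and to $N_a+N_b$.

Put $W_a=\im N_a$, so that $W_a^\perp=\ker N_a$. Semidefiniteness gives
\begin{equation}\label{eq:positive}
\im(N_a+N_b)=W_a+W_b.
\end{equation}
Since $E$ is normal in $\Gamma$, (H1) and Clifford's theorem show that $V$ is a semisimple $E$-module. In particular,
\begin{equation}\label{eq:split}
V=V^E\oplus[E,V],
\end{equation}
where $[E,V]$ is spanned by the vectors $fv-v$ with $f\in E$ and $v\in V$.

\subsection{Unipotence of good twists}

\begin{proposition}\label{prop:unipotent}
If $h<3\cdot2^{g-\nu-2}$, then twists about good curves act unipotently on $V$.
\end{proposition}
\begin{proof}
Suppose not. By Lemma~\ref{lem:connected}, no good twist is then unipotent. By Lemma~\ref{lem:exist}, there is a split subsurface $Y$ of genus $k=g-\nu+1\ge5$. Choose disjoint curves $c_1,\dots,c_{k-3}\subset Y$ with connected complement. Let $Y_j$ be $Y$ cut along $c_1,\dots,c_j$; it has genus $k-j\ge3$.

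For $\lambda\in(\CC^*)^j$, let $V_\lambda\subset V\otimes\CC$ be the joint generalized eigenspace of $T_{c_1},\dots,T_{c_j}$. It is a $\Mod(Y_j)$-module. Let $\Omega_j$ be the set of $\lambda\ne(1,\dots,1)$ with $V_\lambda\neq0$. For $\lambda\in\Omega_j$, some boundary twist of $Y_j$ has no nonzero fixed vector in $V_\lambda$.

We claim that if $\lambda\in\Omega_j$ and $j<k-3$, then $T_{c_{j+1}}$ has at least two eigenvalues on $V_\lambda$. Suppose it has only one, say $\mu$. By conjugacy, $T_d$ acts on $V_\lambda$ as $\mu(1+N_d)$ for every nonseparating $d\subset Y_j$. Let $M=N_{c_{j+1}}V_\lambda$ if this space is nonzero, and let $M=V_\lambda$ otherwise. Then $M$ is a nonzero $\Mod(Y_{j+1})$-module. For every nonseparating $d\subset Y_{j+1}$ we have $N_dM=0$, by (H3) in the first case and by conjugacy in the second. So $\Mod(Y_{j+1})$ acts on $M$ by scalars. This group is perfect, so it acts trivially. This contradicts the property of the boundary twists and proves the claim. Hence
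\[|\Omega_{j+1}|\ge2|\Omega_j|.\]

By Korkmaz \cite[Theorems 1 and 2]{Korkmaz}, a representation of dimension at most $6$ of the mapping class group of a genus-$3$ surface is trivial or is the action on the homology of the capped surface. Boundary twists act trivially in both cases. Thus $\dim V_\lambda\ge7$ for $\lambda\in\Omega_{k-3}$.

If $|\Omega_1|\ge2$, we obtain $2h\ge7\cdot2^{k-3}$. Otherwise $\Omega_1=\{-1\}$, because $\Omega_1$ is closed under inversion. By the claim, $\Omega_2$ then contains $(-1,1)$ and $(-1,-1)$. Exchanging $c_1$ and $c_2$ shows that it also contains $(1,-1)$. All eigenvalues are $\pm1$, so each $V_\lambda$ is symplectic and has even dimension. Hence $2h\ge8\cdot3\cdot2^{k-5}$. In both cases $h\ge3\cdot2^{k-3}=3\cdot2^{g-\nu-2}$, a contradiction.
\end{proof}

For the rest of this section, $h$ is arbitrary and we assume that $\rho(T_a)=1+N_a$ for all good curves $a$.

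\subsection{Restriction to split subsurfaces}

\begin{lemma}\label{lem:TL}
If good curves $a,b$ meet once, then $N_aN_bN_a=-N_a$.
\end{lemma}
\begin{proof}
Put $D(a,b)=N_a+N_aN_bN_a$. The braid relation says that $D(a,b)=D(b,a)$. Hence $D(a,b)$ is annihilated on both sides by $N_a$ and $N_b$. It therefore commutes with $\Mod(H)$, where $H$ is a neighborhood of $a\cup b$, and so it depends only on $H$. Call it $D_H$.

Let $a,b,c$ be a chain of good curves. By (H3), $N_cD(a,b)=0$ and $D(c,b)N_a=0$. Thus
\begin{align*}
N_bN_cN_bN_aN_b&=N_bN_c\,(D(a,b)-N_b)=-N_bN_cN_b,\\
N_bN_cN_bN_aN_b&=(D(c,b)-N_b)\,N_aN_b=-N_bN_aN_b.
\end{align*}
So $D(a,b)=D(b,c)$. Two disjoint split handles are the ends of a chain of five good curves, so Lemma~\ref{lem:connected} shows that $D_H$ is independent of $H$. Its image therefore lies in $V^E\cap[E,V]$, which is zero by \eqref{eq:split}.
\end{proof}

With $a,b,H$ as above, it follows that $N_b$ maps $W_a$ isomorphically onto $W_b$, and that $-(N_aN_b+N_bN_a)$ is a self-adjoint projection onto
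\[V_H=W_a\oplus W_b.\]
In particular, $V_H$ is nondegenerate. By (H3), the group $E(\Sigma\setminus H)$ acts trivially on $V_H$.

\begin{lemma}\label{lem:local}
Let $Y\subset\Sigma$ be split, of genus $2$ with one boundary component. As a $\Mod(Y)$-module, $V$ is a direct sum of copies of $H_1(Y;\QQ)$ and a trivial module.
\end{lemma}
\begin{proof}
The group $\Mod(Y)$ is generated by the twists about a chain $c_1,\dots,c_5$. Write $N_i,W_i$ for $N_{c_i},W_{c_i}$, and let $r=\dim W_i$. A neighborhood of $c_1\cup c_2\cup c_3$ is bounded by $c_5$ and another good curve $c_5'$, and the chain relation reads
\[(T_{c_1}T_{c_2}T_{c_3})^4=T_{c_5}T_{c_5'}.\]
By \eqref{eq:positive}, it gives $W_5\subset W_1+W_2+W_3$. So $M=\sum W_i$ has dimension at most $4r$. It contains the orthogonal sum of the nondegenerate spaces $W_1\oplus W_2$ and $W_4\oplus W_5$, and hence equals that sum. The action on $M^\perp$ is trivial.

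Given $w_1\in W_1$, put $w_{i+1}=N_{i+1}w_i$. Then $N_iw_{i+1}=-w_i$, and $N_jw_i=0$ if $|i-j|\ne1$. The vector $w_1+w_3+w_5$ is killed by every $N_j$, so it lies in $M\cap M^\perp=0$. The same relations hold in $H_1(Y;\QQ)$ for $w_1=[c_1]$, and there $w_1,\dots,w_4$ form a basis. We obtain an equivariant surjection $W_1\otimes H_1(Y;\QQ)\to M$. Both sides have dimension $4r$.
\end{proof}

\subsection{Recovering the homology of the cover}

\begin{lemma}\label{lem:slide}
Let $H$ be a split handle and $X=\Sigma\setminus H$. Let $\wt a$ be an oriented lift of a good curve $a$ of $X$. For each $u\in W_a$, there is an $E(X)$-equivariant map $H_1(\wt X;\QQ)\to V$ that sends $\wt a$ to $u$ and kills the lifts of $\partial H$.
\end{lemma}
\begin{proof}
Cut $\Sigma$ along a nonseparating curve $e\subset H$, producing boundary components $e^\pm$, and cap $e^+$ with a disk $D$. The resulting surface $X'$ is $X$ with a collar attached, and the cover extends to it. Let $K=\ker(\pi_1(X',D)\to G)$, whose abelianization is $H_1(\wt X;\ZZ)$. Pushing $D$ along $\gamma\in K$ gives a mapping class $\Push(\gamma)$ of $\Sigma$, defined up to powers of $T_e$.

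\smallskip
\noindent\textbf{Step 1.} We claim that $\Push(\gamma)$ lies in $E$ and acts trivially on $V/W_e^\perp$ and on $W_e^\perp/W_e$.

By Lemma~\ref{lem:kernel}, we may assume that $\gamma$ lies in a split handle $Z\subset X'$ containing $D$. Attach to $Z\setminus D$ a band in $X'\setminus Z$ from $\partial Z$ to $e^-$. This gives a subsurface $Y\subset\Sigma$ of genus $2$ with one boundary component. By (c) and (d), the band can be chosen so that $Y$ is split. The mapping class $\Push(\gamma)$ is supported in $Y$. On $H_1(Y)$, it fixes $[e]$ and acts trivially on $[e]^\perp/\langle[e]\rangle=H_1(Z)$. The claim follows from Lemma~\ref{lem:local}.

\smallskip
\noindent\textbf{Step 2.} Fix $v\in V_H$. By Step 1, the formula
\[z_v(\gamma)=\Push(\gamma)v-v\ \in\ W_e^\perp/W_e\cong V_H^\perp\]
defines a homomorphism on $K$, and hence a linear map $z_v\colon H_1(\wt X;\QQ)\to V$. For $f\in E(X)$ we have $fv=v$ and $\Push(f\gamma)=f\Push(\gamma)f^{-1}$. So $z_v$ is equivariant.

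\smallskip
\noindent\textbf{Step 3.} Now let $Y$ be obtained by joining $H$ to a split handle of $X$ that contains $a$. Push $D$ within $Y$ along a loop $\gamma$ parallel to $a$. In $H_1(Y)$, this changes a class of $H$ dual to $e$ by $\pm[a]$ modulo $[e]$. By Lemma~\ref{lem:local}, the map $v\mapsto z_v(\gamma)$ takes $V_H$ onto $W_a$. The loop $\gamma$ represents a lift of $a$. Composing a suitable $z_v$ with a deck transformation, we obtain an equivariant map $z$ with $z(\wt a)=u$.

Finally, choose nonseparating curves $d,d'\subset Y\setminus H$ that bound a pair of pants with $\partial H$, and a curve $b\subset Y\setminus H$ meeting each of them once. Up to sign, every lift of $\partial H$ is homologous to $(T_d-T_{d'})\wt b$ for some lift $\wt b$. Since $d$ and $d'$ are homologous in $Y$, Lemma~\ref{lem:local} gives $N_d=N_{d'}$. So $z$ kills these classes.
\end{proof}

Put $\tH=H_1(\wt S;\QQ)$ and $U=\Hom_E(\tH,V)$. The space $U$ is a right $\QQ[G]$-module by precomposition, and $\Gamma/E$ acts on it by conjugation.

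\begin{theorem}\label{thm:rep}
Suppose that good twists act unipotently on $V$. Let $\wt a$ be an oriented lift of a good curve $a$. Then evaluation at $\wt a$ is an isomorphism $U\to W_a$, and as $\Gamma$-modules
\[V\cong\bigl(U\otimes_{\QQ[G]}\tH\bigr)\oplus V^E.\]
\end{theorem}
\begin{proof}
Since $g\ge\nu+3$, there are disjoint split handles $H_1,\dots,H_4$ with $a\subset H_3$. Put $X_i=\Sigma\setminus H_i$ and $X_{12}=X_1\cap X_2$.

We first show that $E$ equals the subgroup $E'$ generated by $E(X_1)$ and $E(X_2)$. Lemma~\ref{lem:connected} applies to $X_1$ and $X_2$, since $g-1\ge2\nu+1$. Thus $E(X_2)$ moves $H_1$ to $H_3$, and $E(X_1)$ moves $H_3$ to any split handle disjoint from $H_1$. So the $E'$-orbit of $H_1$ is closed under passing to a disjoint split handle, and it therefore contains all split handles. Since $E'\supset\Mod(H_1)$, we get $E'=E$.

Let $M$ be the image of $H_1(\wt X_{12};\QQ)$ in $H_1(\wt\Sigma;\QQ)$. By Mayer--Vietoris,
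\[H_1(\wt\Sigma;\QQ)=H_1(\wt H_1;\QQ)\oplus H_1(\wt H_2;\QQ)\oplus M.\]
Let $u\in W_a$. Lemma~\ref{lem:slide} gives an $E(X_1)$-map $z_1$ on $H_1(\wt H_2;\QQ)\oplus M$ and an $E(X_2)$-map $z_2$ on $H_1(\wt H_1;\QQ)\oplus M$, both sending $\wt a$ to $u$. They agree on $M$ by Lemma~\ref{lem:cyclic} applied to $X_{12}$. Hence they define a map $z\colon H_1(\wt\Sigma;\QQ)\to V$.

Since $z_2$ is $\Mod(H_1)$-equivariant, it maps $H_1(\wt H_1;\QQ)$ into $V_{H_1}$. The group $E(X_1)$ acts trivially on both spaces, so $z$ is $E(X_1)$-equivariant. By symmetry it is $E(X_2)$-equivariant, and so it is $E$-equivariant. By Lemma~\ref{lem:cyclic}, the image of $z$ lies in $[E,V]$. The boundary classes of $\wt\Sigma$ are fixed by $E$, so $z$ kills them by \eqref{eq:split}. Thus $z\in U$.

Every element of $U$ sends $\wt a$ into $W_a$, because $\wt a\in(T_a-1)\tH$. It is determined by this value, by Lemma~\ref{lem:cyclic}. Hence $U\cong W_a$. Since $(T_a-1)\tH$ is the free $\QQ[G]$-module on $\wt a$, the same two facts give $\End_E(\tH)=\QQ[G]$.

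Both $\tH$ and $V$ are semisimple $E$-modules, so the evaluation map $U\otimes_{\QQ[G]}\tH\to V$ is injective. It is $\Gamma$-equivariant, and its image is the $E$-module generated by $W_a$. This module is $[E,V]$, because $E$ is transitive on good curves. Now apply \eqref{eq:split}.
\end{proof}

\section{Rigidity of period maps on finite covers}\label{sec:4}

\subsection{Classification up to isogeny}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Under either hypothesis, all good twists are unipotent, by Proposition~\ref{prop:unipotent} or Lemma~\ref{lem:connected}. Theorem~\ref{thm:rep} then gives the decomposition of local systems, with $B=V^E$.

The action of $\Gamma$ on $U\subset\Hom(\tH,V)$ and on $B$ factors through $\Gamma/E$. It has finite image by Propositions~\ref{prop:abelian} and~\ref{prop:nonabelian} and (H1). The kernel of this action has finite index and contains $E$, so its invariants in $\Hom(\tH,V)$ and $V$ are exactly $U$ and $B$. By (H2), both are constant sub-Hodge structures. Hence the decomposition is one of variations of Hodge structure.

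It remains to show that $U$ has type $(0,0)$. Let $z\in U\otimes\CC$ have type $(1,-1)$. Its image is an $E$-invariant subspace of $V^{0,-1}$, on which the invariant Hermitian form $i\omega(v,\bar v)$ is definite. A unipotent unitary operator is trivial, so $N_a$ vanishes on this image. Since $\wt a\in(T_a-1)\tH$, we get $z(\wt a)=0$ and hence $z=0$. Type $(-1,1)$ is excluded by conjugation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Here $\nu=1$ and $E=\Gamma$, so $V=(U\otimes\sH)\oplus B$ with $U$ and $B$ constant. A chain $c_1,\dots,c_{2g}$ is a basis of $\sH$. On $\sH$, products of the operators $T_{c_i}-1$ along subchains give all the maps $\pm\omega(c_j,\cdot)c_i$, and these span $\End(\sH)$. The corresponding products of the $N_{c_i}$ preserve $V_\ZZ$ and kill $B$. Hence $V_\ZZ=(L\otimes\sH)\oplus B_\ZZ$ for lattices $L\subset U$ and $B_\ZZ\subset B$.

By invariance, this sum is orthogonal, and the polarization on the first summand is $q\otimes\omega$ for a symmetric form $q$ on $L$. The polarization is principal, so $q$ is positive definite and unimodular.
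\end{proof}

\begin{example}\label{ex:exotic}
The moduli space of double covers equipped with a nonzero $3$-torsion point of the Prym variety is a finite cover of $\M_g$ of degree less than $36^g$. It carries the family of Prym varieties. Taking the product over each fiber gives a map $\M_g\to\A_h$ with $h<g\cdot36^g$.

For every handle $H$, the twist $T_{\partial H}$ has infinite order in this family, because some double cover is nontrivial on both sides of $\partial H$. If $H$ is split, then $T_{\partial H}$ acts trivially on $\tH$, and so it has finite order in the families of Theorem~\ref{thm:A}. Thus the conclusion of that theorem fails for the pullback of this family to $R_g^\phi$.
\end{example}

\subsection{Covers of odd prime degree}
Let $G=\ZZ/p\ZZ$ with $p$ an odd prime. Choose a symplectic basis $a_i,b_i$ of $\sH$ such that $\phi$ vanishes on all basis vectors except $a_1$. The lattice of $\Jac'(C)$ and its dual lattice are
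\[K=\ker\phi=\langle pa_1,b_1,a_2,\dots,b_g\rangle,\qquad K^\vee=\langle a_1,b_1/p,a_2,\dots,b_g\rangle.\]
The group $\Gamma$ acts on the symplectic plane $K^\vee/K\cong\FF_p^2$ fixing $a_1$, and $T_{a_1}^p$ sends $b_1/p$ to $b_1/p\pm a_1$. So $\Gamma$ acts through the group of transvections fixing $a_1$, which has order $p$. The only invariant line is $\sH/K$.

\begin{example}\label{ex:glue}
Let $\zeta=e^{2\pi i/p}$, and let $M$ be the first integral homology of the smooth projective curve $y^2=x^p-1$. It is a principally polarized Hodge structure and a $\ZZ[\zeta]$-module of rank one. Put $M'=(1-\zeta)M$. Then $M'^\vee=(1-\zeta)^{-1}M$, and $\zeta$ acts on
\[M'^\vee/M'\cong\ZZ[\zeta]/(1-\zeta)^2\cong\FF_p^2\]
as a nontrivial transvection.

Choose an anti-isometry $\iota\colon K^\vee/K\to M'^\vee/M'$ that matches the fixed lines. There is then a unique character $\Gamma\to\langle\zeta\rangle$ for which $\iota$ is equivariant. The lattice
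\[V_\ZZ=\{(x,y)\in K^\vee\oplus M'^\vee:\ \iota(x+K)=y+M'\}\]
is unimodular and $\Gamma$-invariant. It defines a holomorphic map $R_g^{(p)}\to\A_{g+(p-1)/2}$ of type (2) in Theorem~\ref{thm:B}. The monodromy depends only on the action on $\sH$, so the map is defined for both orbifold structures. Adding a constant factor gives such a map for every $h\ge g+(p-1)/2$.

For very general $C$, there is no nonzero homomorphism from $\Jac(C)$ to the isotrivial factor. Every homomorphism $\Jac(C)\to A$ then lands in $\Jac'(C)$, on which the polarization is not principal. So $A$ is not a polarized product of $\Jac(C)$ with another abelian variety.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $F$ be nonconstant and $h<2g$. Since $2g\le3\cdot2^{g-4}$, Theorem~\ref{thm:A} applies, and $U\ne0$. Write $U\cong\QQ^m\oplus\QQ(\zeta)^{m'}$ as a $\QQ[G]$-module. Then
\[gm+(p-1)(g-1)m'\le h<2g.\]
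So either $U=\QQ$, or $p=3$ and $U=\QQ(\zeta)$.

\smallskip
\noindent\textbf{Step 1: Excluding the Prym variety.}
Let $a,b$ be good curves meeting once, and put $L=W_a\cap V_\ZZ$. By Lemma~\ref{lem:TL}, every $w\in L$ equals $-N_aN_bw$, so $L=N_aV_\ZZ$. Since $\omega$ is unimodular, the definite form
\[(N_av,N_aw)\longmapsto\omega(v,N_aw)\]
on $L$ is unimodular. Under the isomorphism $U\cong W_a$, an element $x\in G$ acts as the mapping class $f$ of Lemma~\ref{lem:cyclic}(1). Hence $G$ acts on $L$ by isometries. A definite unimodular lattice of rank $2$ is, up to sign, the square lattice, which has no isometry of order $3$. So $U=\QQ$.

By Proposition~\ref{prop:abelian}, $\Gamma/E$ has odd order, so it acts trivially on $U$. Thus $V=(\sH\otimes\QQ)\oplus B$, and this sum is orthogonal.

\smallskip
\noindent\textbf{Step 2: Determining the lattice.}
Scale the embedding of $\sH\otimes\QQ$ so that $[a]$ generates $L$. Since $L$ is unimodular, the polarization restricts to plus or minus the intersection form. The sign is plus because both forms are polarizations.

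The lattice $P=V_\ZZ\cap(\sH\otimes\QQ)$ contains the classes of all good curves, and these span $K$ by Lemma~\ref{lem:kernel}. Hence
\[K\subset P\subset P^\vee\subset K^\vee.\]
Since $P$ is $\Gamma$-invariant, either $P=\sH$ or $P=K$. Put $B_\ZZ=V_\ZZ\cap B$. As $V_\ZZ$ is unimodular, $V_\ZZ/(P\oplus B_\ZZ)$ is the graph of an equivariant anti-isometry $P^\vee/P\to B_\ZZ^\vee/B_\ZZ$. The two possibilities for $P$ give the families (1) and (2).

\smallskip
\noindent\textbf{Step 3: The threshold.}
The monodromy group of $B$ is a $p$-group by Proposition~\ref{prop:abelian}. In case (2) it is nontrivial, because $\Gamma$ acts nontrivially on $K^\vee/K$. A rational matrix of order $p$ has size at least $p-1$. So if $h<g+\min\{g,(p-1)/2\}$, then $B$ is constant and we are in case (1). For all larger $h$, a counterexample is given by Example~\ref{ex:glue} or by the product of $\Jac(C)^2$ with a constant.
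\end{proof}

\subsection{Arbitrary finite covers}\label{sec:any}
We now drop \eqref{eq:genus} and let $g\ge3$. For an essential curve $c\subset S$, let $\mathcal N_c$ be $\M_{g-1,2}$ if $c$ is nonseparating, and $\M_{g_1,1}\times\M_{g_2,1}$ if $c$ separates $S$ into pieces of genera $g_1,g_2$. Let $\psi_1,\psi_2$ be the cotangent classes at the two marked points.

\begin{lemma}\label{lem:psi}
The class $(\psi_1+\psi_2)^{g-2}\in H^{2g-4}(\mathcal N_c;\QQ)$ is nonzero.
\end{lemma}
\begin{proof}
We use three known facts about $\overline\M_{k,n}$, for $k\ge2$ and $n\in\{1,2\}$. A class that restricts to zero on $\M_{k,n}$ is a sum of pushforwards from the normalized boundary divisors \cite[Corollaire 8.2.8]{Deligne3}. The Hodge class $\lambda_k\lambda_{k-1}$ vanishes on each of these divisors, except the one where the two marked points lie on a rational tail \cite{Faber}. The integral of $\lambda_k\lambda_{k-1}$ against any monomial of degree $k+n-2$ in the $\psi_i$ is positive \cite{Faber,BS}.

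Pairing with $\lambda_k\lambda_{k-1}$ shows that $\psi_1^{k-1}\ne0$ on $\M_{k,1}$. This is also true for $k=1$. The separating case follows from the K\"unneth formula. Since $\psi_1$ vanishes on the rational-tail divisor, pairing with $\psi_1\lambda_k\lambda_{k-1}$ shows that $(\psi_1+\psi_2)^{k-1}\neq0$ on $\M_{k,2}$. Taking $k=g-1$ gives the nonseparating case.
\end{proof}

The following argument uses the contracted cup product attached to a biextension, as in \cite{Hain} and \cite[Section 2]{Zhong}. The vanishing of its high powers is a known source of tautological relations; see \cite{RW}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We keep the notation of Section~\ref{sec:hodge}; statement (H3) holds on any finite cover of $\M_g$. After shrinking $\Lambda$, we may assume that it acts trivially on $V_\ZZ/3V_\ZZ$. Then quasi-unipotent monodromies are unipotent.

Suppose that $N_c=0$ for every curve $c$. Cover $\overline\M_g$ by polydisk charts. After extracting roots of the boundary coordinates, each of the finitely many branches of the map has trivial local monodromy and lifts to the Siegel space. The lift extends to the polydisk by the Riemann extension theorem and the maximum principle. Since $\overline\M_g$ is compact, the image is relatively compact, contrary to our assumption.

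So $W=W_c\neq0$ for some $c$. Let $\Lambda_c\subset\Lambda$ be the subgroup preserving $c$ and its two sides. It preserves a lattice and a definite form on $V/W^\perp$. It therefore acts on this space through a finite group, which is trivial by the level-$3$ condition. Let $T_c^m$ generate $\Lambda\cap\langle T_c\rangle$. There is a central extension
\[1\longrightarrow\langle T_c^m\rangle\longrightarrow\Lambda_c\longrightarrow\overline\Lambda\longrightarrow1,\]
where $\overline\Lambda$ has finite index in the orbifold fundamental group of $\mathcal N_c$. Its rational Euler class $\epsilon$ is the pullback of $\pm(\psi_1+\psi_2)/m$. By Lemma~\ref{lem:psi} and transfer, $\epsilon^{g-2}\ne0$.

Choose $v\in V$ with $\omega(N_cv,v)\ne0$. For $f\in\Lambda_c$, put
\[z(f)=fv-v\in W^\perp,\qquad t(f)=\omega(z(f),v).\]
Modulo $W$, the map $z$ descends to a cocycle $\bar z$ on $\overline\Lambda$ with values in $\overline V=W^\perp/W$. A direct computation gives
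\[t(ff')=t(f)+t(f')+\omega\bigl(\bar z(f),f\bar z(f')\bigr).\]
Since $t(T_c^m)\neq0$, this says that $\omega_*(\bar z\cup\bar z)\in H^2(\overline\Lambda;\QQ)$ is a nonzero multiple of $\epsilon$. Hence the cup power $[\bar z]^{2g-4}$ is nonzero. By graded commutativity, it lies in the summand $H^{2g-4}(\overline\Lambda;\wedge^{2g-4}\overline V)$. Therefore $\dim\overline V\ge2g-4$, and
\[h=\tfrac12\dim\overline V+\dim W\ge g-1.\qedhere\]
\end{proof}

\end{document}
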